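\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm{c}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
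\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rad}{rad}

\title[The Derived Auslander--Iyama Correspondence]
{The Derived Auslander--Iyama Correspondence via partial free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Over a perfect field, Jasso and Muro classified the algebraic triangulated
  categories with a $d\ZZ$-cluster tilting object by twisted $(d+2)$-periodic
  algebras, and showed that their differential graded enhancements are unique.
  We give a short proof of the full theorem. Starting from a twisted periodic
  algebra, we truncate a free resolution of it, kill a free summand of the first
  new cohomology group, and invert one class. This produces the required
  differential graded algebra. Its uniqueness comes down to extending a single
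  bimodule morphism with injective target. The argument uses no
  $A_\infty$-structures, Massey products, $(d+2)$-angulations or spectral
  sequences.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\kk$ be a field and $d\geq1$ an integer. In general, a triangulated
category cannot be recovered from the endomorphisms of a generator, and it does
not determine its differential graded (DG) enhancement~\cite{BK90}. Jasso and
Muro found a large class of categories in which neither problem occurs. The
purpose of this article is to give a short proof of their theorem.

\begin{thmintro}[{Jasso--Muro~\cite[Thm.~A]{JM22}}]
  \label{thm:A}
  Assume that $\kk$ is perfect, and consider the following three kinds of data.
  \begin{enumerate}
  \item DG algebras $A$, up to quasi-isomorphism, for which $H^0(A)$ is basic
    and finite-dimensional and $A$ is a $d\ZZ$-cluster tilting object of the
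    perfect derived category $\Dc(A)$.
  \item Pairs $(\T,c)$, up to equivalence, where $\T$ is a $\Hom$-finite
    idempotent complete algebraic triangulated category and $c\in\T$ is a basic
    $d\ZZ$-cluster tilting object.
  \item Pairs $(\Lambda,I)$, up to equivalence, where $\Lambda$ is a basic
    Frobenius algebra and $I$ is an invertible $\Lambda$-bimodule that is stably
    isomorphic to $\Omega^{d+2}_{\Lambda^e}(\Lambda)$.
  \end{enumerate}
  The assignments
  \[
    \Phi\colon A\longmapsto(\Dc(A),A)\qquad\text{and}\qquad
    \Psi\colon(\T,c)\longmapsto(\T(c,c),\T(c,c[-d]))
  \]
  are bijections from \textup{(1)} to \textup{(2)} and from \textup{(2)} to
  \textup{(3)}. In addition, any two DG enhancements of a category $\T$ as in
  \textup{(2)} are quasi-equivalent.
\end{thmintro}

An equivalence in (2) is a triangulated equivalence that matches the chosen
objects up to isomorphism. An equivalence in (3) is an algebra isomorphism that
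matches the bimodules up to isomorphism. Cluster tilting objects are recalled in
Definition~\ref{def:CT}.

The case $d=1$ of Theorem~\ref{thm:A} is due to Muro~\cite{Mur22}. That
$\T(c,c)$ is self-injective and twisted periodic was known earlier,
see~\cite{Dug12,GKO13}. The only previous proof of the whole theorem that we know
is the one in~\cite{JM22}, surveyed in~\cite{JM25}. It has two main parts. The
first compares Toda brackets, Massey products and two kinds of
$(d+2)$-angulation, in order to express the cluster tilting property as the
invertibility of a Hochschild--Tate class. The second shows that such a class
comes from an essentially unique minimal $A_\infty$-structure. This involves
infinitely many obstructions, which are handled by Gerstenhaber algebra
computations in Muro's extended spectral sequence~\cite{Mur20}.

We need neither part. Instead, we give a presentation of the truncation
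$\tau^{\leq0}A$ by generators and differentials. The presentation stops in
degree $-d-1$, and so a morphism out of it is constructed in finitely many steps.

\begin{thmintro}
  \label{thm:B}
  Let $(\Lambda,I)$ be as in Theorem~\ref{thm:A}\textup{(3)}. There is a DG
  algebra $B$, freely generated as a graded algebra by elements of degrees
  $0,-1,\dots,-d-1$, with the following properties.
  \begin{enumerate}
  \item The cohomology of $B$ is the tensor algebra $T_\Lambda(I)$, with $I$
    placed in degree $-d$.
  \item Assume that $\kk$ is perfect. If $A$ is as in
    Theorem~\ref{thm:A}\textup{(1)} and $(H^0(A),H^{-d}(A))$ is equivalent to
    $(\Lambda,I)$, then there is a quasi-isomorphism of DG algebras
    $B\to\tau^{\leq0}A$.
  \end{enumerate}
\end{thmintro}

\subsection*{Relation to earlier work}

Cluster tilting objects were constructed from non-positively graded DG algebras
by Amiot~\cite{Ami09} and Guo~\cite{Guo11}. Recently, Tomonaga~\cite{Tom26} and
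Hanihara~\cite{Han26} proved that an enhanced triangulated category with a
$d$-cluster tilting object can be recovered from the truncated DG endomorphism
algebra of that object, and that this truncation has global dimension at most
$d+1$. Hanihara also deduces smoothness from finite global dimension under a
separability hypothesis. Propositions~\ref{prop:localisation}(3)
and~\ref{prop:CT-to-finite} are essentially the periodic case of these results,
and Proposition~\ref{prop:finite-to-CT} is a variant of the theorems of Amiot,
Guo and Tomonaga. We prove what we need directly. These reconstruction theorems
take the truncated DG algebra as given. Our contribution is the construction of
that DG algebra from $(\Lambda,I)$ and the elementary proof of its uniqueness, in
Section~\ref{subsec:proof-B}.

Several of the tools also have precedents. Booth~\cite{Boo21} recovers DG
endomorphism algebras in singularity categories of hypersurfaces by inverting a
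periodicity class, using the derived localisation of~\cite{BCL18}.
Proposition~\ref{prop:Hurewicz} is a Hurewicz theorem of the kind familiar from
the Postnikov theory of ring spectra and DG categories~\cite{DS06,Tab08}.
Attaching cells to kill a projective summand after an Eilenberg swindle is a
device from Wall's work on CW complexes~\cite{Wal65}, and altering a map on its
top cells is a standard move in classical obstruction theory. Finally, Karmazyn,
Lepri and Wemyss~\cite{KLW24} use periodic resolutions of modules and
$A_\infty$-algebras to reprove the Donovan--Wemyss Conjecture, which is the best
known consequence of Theorem~\ref{thm:A}.

\subsection*{Outline of the proof and structure of the article}

Section~\ref{sec:CT} contains the one lemma on cluster tilting objects that we
use.

In Section~\ref{sec:partial} we study free DG algebras $R$ that resolve $\Lambda$
in degrees greater than $-d$. The generators of $R$ give a complex $K(R)$ of free
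$\Lambda$-bimodules that computes $\Lambda\Lotimes_R\Lambda$. Its cohomology
begins with $\Lambda$ in degree $0$ and $H^{-d}(R)$ in degree $-d-1$. If there is
no further cohomology and $H^{-d}(R)$ is invertible, then Nakayama's Lemma forces
the cohomology of $R$ to be periodic. The periodicity class can then be inverted
with a telescope.

In Section~\ref{sec:versus} we relate the cluster tilting property to the
boundedness of this complex. Each direction is a short estimate on Tor groups.

In Section~\ref{sec:existence} we prove the two theorems. If the generators of
$R$ stop in degree $-d$, then $K(R)$ exhibits $H^{-d}(R)$ as a $(d+2)$-nd syzygy
of $\Lambda$, and we can arrange that $H^{-d}(R)=I\oplus F$ with $F$ free.
Killing $F$ gives $B$. A morphism $R\to\tau^{\leq0}A$ exists for degree reasons.
Since projective bimodules are injective, it can be corrected on the generators
of degree $-d$ so as to vanish on $F$ and be bijective on $I$. It then extends to
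the quasi-isomorphism in Theorem~\ref{thm:B}.

No result of~\cite{JM22} is used. The background that we quote is listed in
Section~\ref{subsec:reminder}.

\subsection*{Conventions}

Algebras, categories and functors are $\kk$-linear, and DG algebras and their
morphisms are unital. Modules are right modules unless we say otherwise, and they
need not be finitely generated. Bimodules over $\Lambda$ are modules over
$\Lambda^e=\Lambda\otimes\Lambda^{\mathrm{op}}$. A triangulated category is
\emph{algebraic} if it is triangle equivalent to $H^0(\A)$ for a pre-triangulated
DG category $\A$, called an \emph{enhancement}.

Most of our complexes live in non-positive cohomological degrees, so we write
$X_n=X^{-n}$ and $H_n=H^{-n}$. \emph{From now on, `degree' refers to the lower
index.} Thus the differential $\partial$ lowers degrees by one, and the shift
$[1]$ raises them by one. We write $\tau X=\tau^{\leq0}X$ for the subcomplex
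consisting of the $X_n$ with $n>0$ and the cycles in $X_0$.

\section{Cluster tilting objects}
\label{sec:CT}

\begin{setting}
  In this section $\T$ is a $\Hom$-finite idempotent complete triangulated
  category and $c$ is an object of $\T$. We put $\Lambda=\T(c,c)$ and
  $H^i(x)=\T(c,x[i])$.
\end{setting}

\subsection{Definition and resolutions}

Let $\add(c)$ be the closure of $c$ under finite direct sums and direct summands.
The functor $H^0$ identifies $\add(c)$ with the category of finitely generated
projective $\Lambda$-modules, and
\begin{equation}
  \label{eq:Yoneda}
  \T(c',x)\cong\Hom_\Lambda(H^0(c'),H^0(x)),\qquad c'\in\add(c),\ x\in\T.
\end{equation}

\begin{definition}[\cite{IY08,GKO13}]
  \label{def:CT}
  We call $c$ a \emph{$d$-cluster tilting object} if, for every $x\in\T$, the
  following three conditions are equivalent:
  \begin{enumerate}
  \item[(a)] $x\in\add(c)$;
  \item[(b)] $\T(c,x[i])=0$ for $0<i<d$;
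  \item[(c)] $\T(x,c[i])=0$ for $0<i<d$.
  \end{enumerate}
  If also $c\cong c[d]$, then $c$ is a \emph{$d\ZZ$-cluster tilting object}.
\end{definition}

The usual requirement that $\add(c)$ be functorially finite is automatic, because
$\T$ is $\Hom$-finite. The next lemma is well known, see~\cite[Thm.~3.1]{IY08}
and~\cite[Thm.~5.3]{Bel15}.

\begin{lemma}
  \label{lemma:resolutions}
  Assume that \textup{(a)} and \textup{(b)} are equivalent for all objects of
  $\T$.
  \begin{enumerate}
  \item For every $x=x_0\in\T$ there are exact triangles
    \[
      x_{j+1}\longrightarrow c_j\longrightarrow x_j\longrightarrow x_{j+1}[1],
      \qquad 0\leq j<d-1,
    \]
    such that each $H^0(c_j)\to H^0(x_j)$ is surjective and the objects $c_j$ and
    $x_{d-1}$ lie in $\add(c)$. In particular, $\thick(c)=\T$.
  \item The object $c$ is $d$-cluster tilting.
  \end{enumerate}
\end{lemma}
\begin{proof}
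  If $d=1$, then $\add(c)=\T$ and both claims are clear. Let $d\geq2$.

  (1) Choose the morphisms $c_j\to x_j$ one after another
  using~\eqref{eq:Yoneda}. The long exact sequences give $H^1(x_{j+1})=0$ and
  $H^i(x_{j+1})\cong H^{i-1}(x_j)$ for $1<i<d$. By induction, $H^i(x_j)=0$ for
  $0<i\leq j$. Hence $x_{d-1}$ satisfies (b).

  (2) Condition (a) implies (c) because $c$ satisfies (b). Suppose that $x$
  satisfies (c). By (1), the object $x_1[1]$ is an iterated extension of objects
  of $\add(c[i])$ with $0<i<d$. So the morphism $x\to x_1[1]$ is zero, and $x$ is
  a summand of $c_0$.
\end{proof}

\section{Partial resolutions}
\label{sec:partial}

\begin{setting}
  In this section $\Lambda$ is a basic finite-dimensional algebra.
\end{setting}

\subsection{Reminder on algebras and DG algebras}
\label{subsec:reminder}

We use derived categories $\D(R)$, semi-free resolutions and derived tensor
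products as in~\cite{Kel94}, together with the following standard facts.

\begin{enumerate}
\item[(F1)] (Keller~\cite{Kel94}, \cite[Thm.~3.8]{Kel06}.) Let $\A$ be a
  pre-triangulated DG category such that $H^0(\A)$ is idempotent complete and
  equal to $\thick(c)$. Then $\A$ is quasi-equivalent to the DG category of
  perfect modules over $\A(c,c)$, with $c$ corresponding to the free module. A
  quasi-isomorphism of DG algebras induces a quasi-equivalence between their DG
  categories of perfect modules that preserves the free module.

\item[(F2)] Homotopy equivalent DG modules have quasi-isomorphic DG endomorphism
  algebras. Indeed, for a homotopy equivalence $f\colon X\to Y$, the
  endomorphisms of $\cone(f)$ that preserve $Y$ form a DG algebra that surjects
  onto both with acyclic kernels.

\item[(F3)] Call a DG algebra \emph{quasi-free} if its underlying graded algebra
  is a tensor algebra $T(V)$ over $\kk$, with $V_n=0$ for $n<0$. Every DG algebra
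  concentrated in degrees $\geq0$ receives a quasi-isomorphism from a quasi-free
  one, obtained by adjoining generators degree by degree.

\item[(F4)] (See~\cite{CQ95}.) For $R=T(V)$, the kernel $\Omega^1_R$ of the
  multiplication $R\otimes R\to R$ is isomorphic to $R\otimes V\otimes R$ as a
  graded bimodule, with $v\otimes1-1\otimes v$ corresponding to
  $1\otimes v\otimes1$.

\item[(F5)] (See~\cite[Secs.~15--16]{Lam99}.) A basic self-injective
  finite-dimensional algebra is Frobenius. If $\Lambda$ is Frobenius, then so is
  $\Lambda^e$, and all projective bimodules, finitely generated or not, are
  injective.
\end{enumerate}

We call an element $u$ of a $\Lambda$-bimodule $I$ a \emph{basis} if both
$a\mapsto ua$ and $a\mapsto au$ are bijections $\Lambda\to I$. In that case
$au=u\sigma(a)$ for an automorphism $\sigma$ of $\Lambda$, so $I$ is invertible.
Any two bases differ by a unit of $\Lambda$.

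Conversely, every invertible bimodule $I$ has a basis. The functor
$-\otimes_\Lambda I$ permutes the indecomposable projective modules and $\Lambda$
is basic, so $I$ is a free right module on one element $u$. The map $a\mapsto au$
is the composite of the bijection $\Lambda\to\End_\Lambda(I)$ with evaluation at
$u$, and so it is bijective too.

\subsection{The bimodule complex of a partial resolution}

\begin{definition}
  A \emph{partial resolution} of $\Lambda$ is a quasi-free DG algebra $R=T(V)$
  with a morphism $\pi\colon R\to\Lambda$ that induces an isomorphism on $H_n$ for
  all $n<d$. Morphisms of partial resolutions are DG algebra morphisms that
  commute with $\pi$.
\end{definition}

Fix a partial resolution $R$ and put $J=\ker\pi$. Then $H_n(J)=0$ for $n<d$ and
$H_n(J)=H_n(R)$ for $n\geq d$.

\begin{lemma}[Nakayama]
  \label{lemma:Nakayama}
  Let $X$ be a DG $R$-module with $H_n(X)=0$ for $n<m$. Then
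  $X\to X\Lotimes_R\Lambda$ induces an isomorphism on $H_n$ for $n\leq m$. In
  particular, if $X\Lotimes_R\Lambda$ is acyclic, then so is $X$.
\end{lemma}
\begin{proof}
  The module $X$ has a semi-free resolution concentrated in degrees $\geq m$, and
  $J$ is quasi-isomorphic to a left DG module concentrated in degrees $\geq1$.
  Hence the homology of $X\Lotimes_RJ$ lies in degrees $>m$, which gives the first
  claim. For the second, apply the first to the lowest non-zero homology of $X$.
\end{proof}

\begin{construction}
  Let $\PP_R=\cone(\Omega^1_R\hookrightarrow R\otimes R)$, and let $N$ be a left
  $\Lambda$-module. The multiplication $R\otimes R\to R$ splits as a map of right
  DG modules, so $\PP_R\otimes_RN\to N$ is a quasi-isomorphism. By (F4), its
  source is a free graded left $R$-module on generators of degrees $\geq0$, and
  is therefore semi-free. Thus, for every DG $R$-module $X$,
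  \begin{equation}
    \label{eq:tensor}
    X\Lotimes_RN\simeq X\otimes_R\PP_R\otimes_RN
    =(X\otimes N)\oplus(X\otimes V\otimes N)[1],
  \end{equation}
  where the equality is one of graded vector spaces. We define
  \[
    K(R)=\Lambda\otimes_R\PP_R\otimes_R\Lambda.
  \]
  This is a complex of free $\Lambda$-bimodules, functorial in $R$, with terms
  \[
    K_0(R)=\Lambda\otimes\Lambda,\qquad
    K_{n+1}(R)=\Lambda\otimes V_n\otimes\Lambda\quad(n\geq0).
  \]
  For $r\in R_n$, let $\delta(r)\in K_{n+1}(R)$ be the image of
  $r\otimes1-1\otimes r\in\Omega^1_R$. On monomials,
  \begin{equation}
    \label{eq:delta}
    \delta(v_1\cdots v_m)=\sum_{i=1}^m
    \pi(v_1\cdots v_{i-1})\otimes v_i\otimes\pi(v_{i+1}\cdots v_m).
  \end{equation}
  The differential of $K(R)$ sends $1\otimes v\otimes1$ to
  $\pi(v)\otimes1-1\otimes\pi(v)$ if $v\in V_0$, and to $-\delta(\partial v)$ if
  $v$ has positive degree.
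\end{construction}

\begin{proposition}
  \label{prop:Hurewicz}
  We have $H_0(K(R))=\Lambda$ and
  \begin{equation}
    \label{eq:connecting}
    H_{n+1}(K(R))\cong H_n(J\Lotimes_R\Lambda),\qquad n\geq0.
  \end{equation}
  Moreover, $H_n(K(R))=0$ for $0<n\leq d$, and $\delta$ induces an isomorphism of
  bimodules
  \[
    \delta\colon H_d(R)\stackrel{\sim}{\longrightarrow}H_{d+1}(K(R))
  \]
  that is natural in $R$.
\end{proposition}
\begin{proof}
  Let $E=\PP_R\otimes_R\Lambda$, a semi-free resolution of the left $R$-module
  $\Lambda$. There is an exact sequence of complexes
  \[
    0\longrightarrow J\otimes_RE\longrightarrow E\longrightarrow K(R)
    \longrightarrow0.
  \]
  By Lemma~\ref{lemma:Nakayama}, $H_n(J\otimes_RE)=0$ for $n<d$, and the map
  $z\mapsto z\otimes1\in R\otimes\Lambda\subseteq E$ induces an isomorphism
  $H_d(R)=H_d(J)\to H_d(J\otimes_RE)$. The homology of $E$ is $\Lambda$, in degree
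  $0$. So the long exact sequence gives $H_0(K(R))=\Lambda$, the
  isomorphisms~\eqref{eq:connecting}, and the stated vanishing.

  Let $z\in R_d$ be a cycle. The shifted copy of $z\otimes1-1\otimes z$ in $\PP_R$
  gives an element of $E$ that lifts $\delta(z)$. Its boundary is
  $z\otimes1-1\otimes\pi(z)=z\otimes1$. Hence $\delta(z)$ is a cycle and the
  connecting isomorphism sends $[\delta(z)]$ to $[z\otimes1]$. It follows that
  $[z]\mapsto[\delta(z)]$ is well defined and bijective. It is natural by
  construction. It is a bimodule morphism because~\eqref{eq:delta} gives
  $\delta(azb)=\pi(a)\delta(z)\pi(b)$ for $a,b\in R_0$.
\end{proof}

\subsection{Periodic partial resolutions}

\begin{definition}
  \label{def:periodic}
  A partial resolution $B$ is \emph{periodic} if the bimodule $H_d(B)$ has a basis
  $u$ such that left multiplication by $u$ is a bijection $H_n(B)\to H_{n+d}(B)$
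  for all $n\geq0$.
\end{definition}

Equivalently, $H_d(B)$ is invertible and $H_*(B)=\bigoplus_{j\geq0}u^j\Lambda$ is
its tensor algebra over $\Lambda$. The condition does not depend on the choice of
$u$. Since $u^jau=u^{j+1}\sigma(a)$, right multiplication by $u$ is then also a
bijection $H_n(B)\to H_{n+d}(B)$ for $n\geq0$.

\begin{proposition}
  \label{prop:periodic}
  Let $B$ be a partial resolution such that $H_d(B)$ is invertible. Then $B$ is
  periodic if and only if $H_n(K(B))=0$ for all $n>d+1$.
\end{proposition}
\begin{proof}
  Left multiplication by a cycle that represents a basis $u$ is a morphism of
  right DG modules $\mu\colon B[d]\to J$, and $B$ is periodic exactly when $\mu$
  is a quasi-isomorphism. By Lemma~\ref{lemma:Nakayama}, applied to $\cone(\mu)$,
  this holds exactly when
  \[
    \mu\Lotimes_B\Lambda\colon\Lambda[d]\longrightarrow J\Lotimes_B\Lambda
  \]
  is a quasi-isomorphism. By the same lemma, the target has no homology in degrees
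  $<d$, and the map on $H_d$ is the bijection $a\mapsto ua$. What remains is the
  vanishing of $H_n(J\Lotimes_B\Lambda)$ for $n>d$. Now
  use~\eqref{eq:connecting}.
\end{proof}

\subsection{Inverting the periodicity class}

Let $B$ be a periodic partial resolution and $u$ a basis of $H_d(B)$. Call a DG
$B$-module $X$ \emph{local} if right multiplication by $u$ is bijective on
$H_*(X)$. The local modules form a thick subcategory of $\D(B)$.

\begin{construction}
  Let $L$ be the mapping telescope of the sequence
  \[
    B\longrightarrow B[-d]\longrightarrow B[-2d]\longrightarrow\cdots
  \]
  whose maps are given by left multiplication by a cycle representing $u$. It is a
  semi-free DG $B$-module, and it comes with a morphism $\iota\colon B\to L$. We
  write $B_u$ for the DG endomorphism algebra of $L$.
\end{construction}

\begin{proposition}
  \label{prop:localisation}
  The module $L$ and the DG algebra $B_u$ have the following properties.
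  \begin{enumerate}
  \item The module $L$ is local, and $H_n(\iota)$ is bijective for $n\geq0$. For
    every local $X$ and every $i\in\ZZ$, the map
    $\iota^*\colon\Hom_{\D(B)}(L,X[i])\to H^i(X)$ is bijective.
  \item There is a morphism of graded algebras $\rho\colon H_*(B)\to H_*(B_u)$
    that is bijective in degrees $\geq0$ and sends $u$ to a unit.
  \item Let $g\colon B\to A$ be a morphism of DG algebras such that $H_*(g)$ is
    bijective in degrees $\geq0$ and sends $u$ to a unit. Then $A$ is
    quasi-isomorphic to $B_u$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) We have $H_n(L)=\varinjlim_jH_{n+jd}(B)$. Both left and right multiplication
  by $u$ are bijective on the terms with $n+jd\geq0$, which gives the first two
  claims. Applying $\Hom_{\D(B)}(-,X[i])$ to the defining sequence gives a tower
  whose maps are, up to sign, right multiplication by $u$ on $H^*(X)$. These are
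  bijective for all $i$, so the last claim follows from the Milnor exact sequence.

  (2) View $b\in H_*(B)$ as a graded endomorphism of $B$ in $\D(B)$. By (1), there
  is a unique $\rho(b)\in H_*(B_u)$ with $\rho(b)\iota=\iota b$. Uniqueness shows
  that $\rho$ is an algebra morphism. The bijection
  $\iota^*\colon H_*(B_u)\to H_*(L)$ turns $\rho$ into $H_*(\iota)$, and it turns
  right multiplication by $\rho(u)$ into right multiplication by $u$. Both claims
  now follow from (1).

  (3) The DG functor $-\otimes_BA$ gives a morphism $\theta$ from $B_u$ to the DG
  endomorphism algebra $A'$ of $L\otimes_BA$. This module is a telescope of
  homotopy equivalences, so $\iota\otimes A\colon A\to L\otimes_BA$ is a homotopy
  equivalence. By (F2), $A'$ is quasi-isomorphic to $A$. Conjugation by
  $\iota\otimes A$ identifies $H_*(A')$ with $H_*(A)$, and under this
  identification $H_*(\theta)\rho=H_*(g)$. Therefore $H_*(\theta)$ is bijective in
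  degrees $\geq0$. Multiplying by powers of the unit $\rho(u)$, we see that it is
  bijective in all degrees.
\end{proof}

\section{Partial resolutions versus cluster tilting objects}
\label{sec:versus}

We write $S=\Lambda/\rad\Lambda$, regarded as a left or right module as needed.

\subsection{From cluster tilting objects to bounded complexes}

\begin{setting}
  \label{setting:A}
  Let $A$ be as in Theorem~\ref{thm:A}(1), and put $\Lambda=H_0(A)$ and
  $I=H_d(A)$. Using (F3), choose a quasi-isomorphism $B\to\tau A$ with $B$
  quasi-free.
\end{setting}

An isomorphism $A[d]\cong A$ is a unit of $H_*(A)$ of degree $d$, and $H^i(A)=0$
for $0<i<d$. Hence $H_*(A)$ is concentrated in degrees $d\ZZ$ and is
finite-dimensional in each degree, so that $\Dc(A)$ is $\Hom$-finite. This unit is
a basis of $I$. It follows that $I$ is invertible, that every basis of $I$ is a
unit of $H_*(A)$, and that $B$ is a periodic partial resolution of $\Lambda$.

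\begin{proposition}
  \label{prop:CT-to-finite}
  In Setting~\ref{setting:A}, assume that $\kk$ is perfect. Then $K(B)$ is
  homotopy equivalent to a complex of finitely generated projective bimodules
  concentrated in degrees $0,\dots,d+1$. Moreover, $(\Lambda,I)$ is a pair as in
  Theorem~\ref{thm:A}\textup{(3)}.
\end{proposition}
\begin{proof}
  For a DG $B$-module $Y$, put $\ell(Y)=\sup\{n: H_n(Y\Lotimes_BS)\neq0\}$. A
  short exact sequence $0\to Y'\to Y\to Y''\to0$ gives
  \[
    \ell(Y'')\leq\max\{\ell(Y),\ell(Y')+1\}.
  \]

  \emph{Step 1: $\ell(S)\leq d+1$.} Truncation is an additive functor
  $\tau\colon\D(A)\to\D(B)$ with $\tau A\cong B$. Hence $\ell(\tau C)\leq0$ for
  $C\in\add(A)$. Every exact triangle in $\D(A)$ is isomorphic to one that comes
  from a short exact sequence $0\to X\to Y\to Z\to0$ of DG modules, and then
  \begin{equation}
    \label{eq:four-term}
    0\to\tau X\to\tau Y\to\tau Z\to\coker\bigl(H_0(Y)\to H_0(Z)\bigr)\to0
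  \end{equation}
  is an exact sequence of DG $B$-modules. Exactness at $\tau Z$ in degree $0$
  holds because every boundary of $Z$ lifts to a boundary of $Y$.

  For the triangles of Lemma~\ref{lemma:resolutions}(1), the cokernel
  in~\eqref{eq:four-term} is zero. There are $d-1$ of them, so
  $\ell(\tau X)\leq d-1$ for all $X\in\Dc(A)$. Now realise a projective
  presentation of $S$ by a morphism $C_1\to C_0$ in $\add(A)$, and complete it to
  a triangle $X\to C_1\to C_0\to X[1]$. This time the cokernel
  in~\eqref{eq:four-term} is $S$, and so $\ell(S)\leq(d-1)+2$.

  \emph{Step 2: the complex $K(B)$.} By Propositions~\ref{prop:Hurewicz}
  and~\ref{prop:periodic}, the homology of $K(B)$ consists of $\Lambda$ in degree
  $0$ and $I$ in degree $d+1$. Being a complex of projective bimodules in degrees
  $\geq0$, it is homotopy equivalent to its minimal projective resolution $P$. The
  terms of $P$ are finitely generated and lie in degrees $\geq0$, and
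  $\partial P\subseteq\rad P$.

  Since $\kk$ is perfect, $S\otimes S^{\mathrm{op}}$ is semisimple, and hence
  equals $\Lambda^e/\rad\Lambda^e$. So $S\otimes_\Lambda P\otimes_\Lambda S$ is
  $P/\rad P$ with zero differential. By~\eqref{eq:tensor},
  \[
    P_n/\rad P_n\cong H_n(S\otimes_\Lambda K(B)\otimes_\Lambda S)
    \cong H_n(S\Lotimes_BS).
  \]
  Step 1 now gives $P_n=0$ for $n>d+1$.

  \emph{Step 3: the pair $(\Lambda,I)$.} We have obtained an exact sequence of
  bimodules
  \begin{equation}
    \label{eq:P}
    0\to I\to P_{d+1}\to\cdots\to P_0\to\Lambda\to0.
  \end{equation}
  Its terms are projective left modules, so it stays exact after applying
  $M\otimes_\Lambda-$ for any module $M$. Thus $M\otimes_\Lambda I$ embeds in the
  projective module $M\otimes_\Lambda P_{d+1}$. As $I$ is invertible, every module
  embeds in a projective one. So injective modules are projective, and $\Lambda$
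  is self-injective. It is Frobenius by (F5). Finally, \eqref{eq:P} shows that $I$
  is stably isomorphic to $\Omega^{d+2}_{\Lambda^e}(\Lambda)$.
\end{proof}

\subsection{From bounded complexes to cluster tilting objects}

\begin{proposition}
  \label{prop:finite-to-CT}
  Let $\Lambda$ be a basic Frobenius algebra, and let $B=T(V)$ be a periodic
  partial resolution of $\Lambda$ with $V_n=0$ for $n>d+1$. Then $B_u$ is a DG
  algebra as in Theorem~\ref{thm:A}\textup{(1)}, and $(H_0(B_u),H_d(B_u))$ is
  equivalent to $(\Lambda,H_d(B))$.
\end{proposition}
\begin{proof}
  The last claim follows from Proposition~\ref{prop:localisation}(2). By (F1), it
  remains to show that $L$ is $d\ZZ$-cluster tilting in
  $\T=\thick(L)\subseteq\D(B)$.

  Every $X\in\T$ is local and has finite-dimensional homology in each degree,
  because this is true of $L$. By Proposition~\ref{prop:localisation}, we have
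  $\T(L,X[i])=H^i(X)$ and $L\cong L[d]$, and $H_*(L)$ is concentrated in degrees
  $d\ZZ$. Hence $\T$ is $\Hom$-finite, and (a) implies (b) in
  Definition~\ref{def:CT}. By Lemma~\ref{lemma:resolutions}(2), we only have to
  prove that (b) implies (a).

  So let $X\in\T$ satisfy (b). As $X$ is local, its homology is concentrated in
  degrees $d\ZZ$. We claim that the $\Lambda$-module $M=H_0(X)$ is projective.
  Right multiplication by $u$ gives a quasi-isomorphism of left DG modules
  $B[d]\to J$, and hence a triangle $B[d]\to B\to\Lambda\to B[d+1]$. For every DG
  $B$-module $Y$ we therefore have a long exact sequence
  \[
    \cdots\to H_{n-d}(Y)\xrightarrow{\pm u}H_n(Y)\to H_n(Y\Lotimes_B\Lambda)
    \to H_{n-d-1}(Y)\xrightarrow{\pm u}\cdots.
  \]
  Multiplication by $u$ is bijective on $H_*(X)$. On $H_*(\tau X)$ it is
  injective, with cokernel $M$ in degree $0$. Hence $X\Lotimes_B\Lambda=0$ and
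  $\tau X\Lotimes_B\Lambda\cong M$ in $\D(\Lambda)$. The quotient $Z=X/\tau X$
  thus satisfies $Z\Lotimes_B\Lambda\cong M[1]$, and so
  \[
    \Tor_n^\Lambda(M,S)\cong H_{n+1}(Z\Lotimes_BS).
  \]
  Now $Z$ is concentrated in degrees $\leq0$ and $V$ in degrees $\leq d+1$.
  By~\eqref{eq:tensor}, the right-hand side vanishes for $n>d+1$. So $M$ has
  finite projective dimension. Since $\Lambda$ is self-injective, $M$ is
  projective.

  By~\eqref{eq:Yoneda}, there is a morphism $C\to X$ with $C\in\add(L)$ that is
  bijective on $H_0$. Both modules are local, with homology in degrees $d\ZZ$. The
  morphism is therefore a quasi-isomorphism, and $X\in\add(L)$.
\end{proof}

\section{Existence and uniqueness}
\label{sec:existence}

\subsection{Proof of Theorem~\ref{thm:A}}

We first deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:B}, whose proof follows
in Section~\ref{subsec:proof-B}. In the language of Section~\ref{sec:partial},
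Theorem~\ref{thm:B}(1) says that $B$ is a periodic partial resolution of $\Lambda$
with $H_d(B)\cong I$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  \emph{The map $\Phi$ is well defined and surjective.} For $A$ as in (1), the
  category $\Dc(A)$ is algebraic and idempotent complete, and we saw after
  Setting~\ref{setting:A} that it is $\Hom$-finite. By (F1), quasi-isomorphic DG
  algebras give equivalent pairs. Conversely, let $(\T,c)$ be as in (2) and let
  $\A$ be an enhancement of $\T$. Lemma~\ref{lemma:resolutions} gives
  $\thick(c)=\T$. By (F1), $(\T,c)$ is equivalent to $(\Dc(A),A)$ for $A=\A(c,c)$,
  and this DG algebra is then as in (1).

  \emph{The map $\Psi$ is well defined.} Equivalent pairs $(\T,c)$ give equivalent
  pairs $(\T(c,c),\T(c,c[-d]))$, and $\Psi\Phi(A)=(H_0(A),H_d(A))$. Since $\Phi$
  is surjective, Proposition~\ref{prop:CT-to-finite} shows that $\Psi$ takes its
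  values in (3).

  \emph{Both maps are bijective.} Fix $(\Lambda,I)$ as in (3). Let $B$ be given by
  Theorem~\ref{thm:B}, and let $u$ be a basis of $H_d(B)$. By
  Proposition~\ref{prop:finite-to-CT}, $B_u$ is a preimage of $(\Lambda,I)$ under
  $\Psi\Phi$. If $A$ is any preimage, then Theorem~\ref{thm:B}(2) gives a morphism
  $B\to\tau A\subseteq A$ that is bijective on homology in degrees $\geq0$. It
  sends $u$ to a basis of $H_d(A)$, hence to a unit. By
  Proposition~\ref{prop:localisation}(3), $A$ is quasi-isomorphic to $B_u$. So
  $\Psi\Phi$ is bijective. As $\Phi$ is surjective, both $\Phi$ and $\Psi$ are
  bijective.

  \emph{Enhancements are unique.} Let $(\T,c)$ be as in (2), and let $\A_1$ and
  $\A_2$ be enhancements of $\T$. Let $A_i$ be the DG endomorphism algebra of an
  object of $\A_i$ that corresponds to $c$. Both $\Phi(A_1)$ and $\Phi(A_2)$ are
  equivalent to $(\T,c)$, so $A_1$ and $A_2$ are quasi-isomorphic. By (F1), $\A_1$
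  and $\A_2$ are quasi-equivalent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
\label{subsec:proof-B}

\begin{setting}
  In this subsection $(\Lambda,I)$ is a pair as in Theorem~\ref{thm:A}(3).
\end{setting}

Let $R=T(V)$ be a partial resolution of $\Lambda$ with $V_n=0$ for $n>d$. Then
$K(R)$ stops in degree $d+1$, and Proposition~\ref{prop:Hurewicz} gives an exact
sequence of bimodules with free middle terms:
\begin{equation}
  \label{eq:syzygy}
  0\to H_d(R)\stackrel{\delta}{\longrightarrow}K_{d+1}(R)\to\cdots\to K_0(R)
  \to\Lambda\to0.
\end{equation}

\begin{lemma}
  \label{lemma:R}
  There is a partial resolution $R=T(V)$ of $\Lambda$ with $V_n=0$ for $n>d$ such
  that $H_d(R)\cong I\oplus F$ for a free bimodule $F$.
\end{lemma}
\begin{proof}
  Take a quasi-isomorphism $T(W)\to\Lambda$ as in (F3), and let $R'$ be the DG
  subalgebra generated by $W_0,\dots,W_d$. It agrees with $T(W)$ in degrees
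  $\leq d$, so it is a partial resolution. By~\eqref{eq:syzygy}, Schanuel's Lemma
  and the hypothesis on $I$, there are projective bimodules $Q$ and $Q'$ with
  $H_d(R')\oplus Q'\cong I\oplus Q$. If $F$ is a free bimodule of sufficiently
  large infinite rank, then $Q\oplus F\cong F\cong Q'\oplus F$ by the Eilenberg
  swindle. Hence $H_d(R')\oplus F\cong I\oplus F$.

  Form $R$ by adjoining to $R'$ one generator of degree $d$, with zero
  differential, for each free generator of $F$. This does not change the homology
  in degrees $<d$, and $K(R)=K(R')\oplus F[d+1]$. By
  Proposition~\ref{prop:Hurewicz}, $H_d(R)\cong H_d(R')\oplus F$.
\end{proof}

\begin{construction}
  \label{const:B}
  Fix $R=T(V)$ as in Lemma~\ref{lemma:R}, and identify $H_d(R)$ with $I\oplus F$.
  Choose cycles $z_\lambda\in R_d$ whose classes freely generate the summand $F$.
  Define $B$ by adjoining to $R$ generators $x_\lambda$ of degree $d+1$ with
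  \[
    \partial x_\lambda=z_\lambda.
  \]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(1)}]
  The DG algebra $B$ agrees with $R$ in degrees $\leq d$, so it is a partial
  resolution. Its generators have degrees $0,\dots,d+1$, and $K(B)$ is the complex
  \[
    0\to F\xrightarrow{-\delta}K_{d+1}(R)\to\cdots\to K_0(R)\to0.
  \]
  By~\eqref{eq:syzygy}, it has no homology in degrees $>d+1$, and its homology in
  degree $d+1$ is $(I\oplus F)/F=I$. By Proposition~\ref{prop:Hurewicz},
  $H_d(B)=I$ and the map $H_d(R)\to H_d(B)$ is the projection $I\oplus F\to I$. By
  Proposition~\ref{prop:periodic}, $B$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)}]
  Identify $(H_0(A),H_d(A))$ with $(\Lambda,I)$, and choose a quasi-isomorphism
  $B'\to\tau A$ with $B'$ quasi-free. As noted after Setting~\ref{setting:A}, $B'$
  is a periodic partial resolution of $\Lambda$ with $H_d(B')=I$. It suffices to
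  construct a quasi-isomorphism $B\to B'$.

  \emph{Step 1: there is a morphism of partial resolutions $f\colon R\to B'$.} We
  define $f$ on a homogeneous vector space basis of $V$, by induction on the
  degree. For $v\in V_0$, let $f(v)\in B'_0$ be a lift of $\pi(v)$. For $v\in V_n$
  with $1\leq n\leq d$, the element $f(\partial v)$ is already defined. It is a
  cycle of degree $n-1<d$ in the kernel of $B'\to\Lambda$, and hence a boundary.
  Choose $f(v)$ with $\partial f(v)=f(\partial v)$.

  \emph{Step 2: the map $\varphi=H_d(f)\colon I\oplus F\to I$ is a stable
  isomorphism.} Proposition~\ref{prop:CT-to-finite} gives a homotopy equivalence
  from $K(B')$ to a complex $P$ of projective bimodules in degrees $0,\dots,d+1$.
  Compose it with $K(f)$. By the naturality in Proposition~\ref{prop:Hurewicz}, we
  obtain a commutative diagram with exact rows:
  \[
    \setlength{\arraycolsep}{2pt}
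    \begin{array}{ccccccccccccc}
      0&\to&I\oplus F&\xrightarrow{\ \delta\ }&K_{d+1}(R)&\to&\cdots&\to&K_0(R)
      &\to&\Lambda&\to&0\\[2pt]
      &&\big\downarrow{\scriptstyle\varphi}&&\big\downarrow&&&&\big\downarrow
      &&\big\Vert\\[2pt]
      0&\to&I&\longrightarrow&P_{d+1}&\to&\cdots&\to&P_0&\to&\Lambda&\to&0.
    \end{array}
  \]
  The middle terms of both rows are projective. By the comparison theorem for
  projective resolutions, $\varphi$ is invertible modulo morphisms that factor
  through projective bimodules.

  \emph{Step 3: there are a bimodule automorphism $\alpha$ of $I$ and a bimodule
  morphism $\psi\colon K_{d+1}(R)\to I$ such that}
  \begin{equation}
    \label{eq:correction}
    \varphi+\psi\delta=(\alpha,0)\colon I\oplus F\longrightarrow I.
  \end{equation}
  Since $F$ is projective, $\varphi|_I$ is a unit of the stable endomorphism
  algebra of $I$. This algebra is a quotient of $\End_{\Lambda^e}(I)$. Units lift
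  along surjections of finite-dimensional algebras, as one sees by passing to the
  semisimple quotients. So there is an automorphism $\alpha$ in the stable class of
  $\varphi|_I$. Then $(\alpha,0)-\varphi$ factors through a projective bimodule,
  which is injective by (F5). Therefore $(\alpha,0)-\varphi$ extends along the
  monomorphism $\delta$, and we let $\psi$ be an extension.

  \emph{Step 4: there is a morphism of partial resolutions $f'\colon R\to B'$ with
  $H_d(f')=(\alpha,0)$.} Recall that
  $K_{d+1}(R)=\Lambda\otimes V_d\otimes\Lambda$. Choose a linear map $h$ from $V_d$
  to the cycles in $B'_d$ such that $[h(v)]=\psi(1\otimes v\otimes1)$. Define an
  algebra morphism $f'$ by
  \[
    f'(v)=f(v)\quad(v\in V_n,\ n<d),\qquad f'(v)=f(v)+h(v)\quad(v\in V_d).
  \]
  It commutes with the differentials, because $h(v)$ is a cycle and $f'=f$ in
  degrees $<d$.

  We claim that, for every $r\in R_d$, the element $f'(r)-f(r)$ is a cycle with
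  class $\psi\delta(r)$. We may assume that $r$ is a monomial in homogeneous
  generators. There are two cases.
  \begin{itemize}
  \item If $r$ has no factor from $V_d$, then $f'(r)=f(r)$. Also, $r$ has at least
    two factors of positive degree, so $\delta(r)=0$ by~\eqref{eq:delta}.
  \item Otherwise $r=avb$ with $a,b\in R_0$ and $v\in V_d$. Then
    $f'(r)-f(r)=f(a)h(v)f(b)$ is a cycle, and its class is
    $\psi(\pi(a)\otimes v\otimes\pi(b))=\psi\delta(r)$.
  \end{itemize}
  Hence $H_d(f')=\varphi+\psi\delta$, which equals $(\alpha,0)$
  by~\eqref{eq:correction}.

  \emph{Step 5: $f'$ extends to a quasi-isomorphism $B\to B'$.} Since $H_d(f')$
  vanishes on $F$, there are $y_\lambda\in B'_{d+1}$ with
  $\partial y_\lambda=f'(z_\lambda)$. Sending $x_\lambda$ to $y_\lambda$ extends
  $f'$ to a morphism $B\to B'$. It induces the identity on $H_0=\Lambda$ and the
  automorphism $\alpha$ on $H_d=I$. Both $B$ and $B'$ are periodic, so both
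  homology algebras are $T_\Lambda(I)$, and the induced morphism is the isomorphism
  $T_\Lambda(\alpha)$.
\end{proof}

\subsection{Comments on the proof}

Construction~\ref{const:B} uses infinitely many generators, which lets it treat
all pairs $(\Lambda,I)$ in the same way. In examples a few generators may suffice.

\begin{example}
  Let $\Lambda=\kk[x]/(x^m)$ with $m\geq2$, and let $d=2$. Consider
  $B=\kk\langle x,y,z\rangle$, with $x,y,z$ in degrees $0,1,2$ and
  \[
    \partial y=x^m,\qquad\partial z=xy-yx.
  \]
  Up to sign, $K(B)$ consists of the first four terms of the usual $2$-periodic
  bimodule resolution of $\Lambda$. Its homology is $\Lambda$ in degrees $0$ and
  $3$, and zero otherwise. Proposition~\ref{prop:Hurewicz}, applied first with
  $d=1$ and then with $d=2$, gives $H_1(B)=0$ and $H_2(B)\cong\Lambda$. By
  Propositions~\ref{prop:periodic} and~\ref{prop:finite-to-CT}, $B$ is periodic and
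  $B_u$ is the DG algebra that corresponds to the pair $(\Lambda,\Lambda)$.
\end{example}

\begin{remark}
  Perfectness of $\kk$ is used only in Step 2 of the proof of
  Proposition~\ref{prop:CT-to-finite}, where it is enough that
  $\Lambda/\rad\Lambda$ be separable. So existence holds over every field, and the
  rest of Theorem~\ref{thm:A} holds over every field for algebras with separable
  semisimple quotient. This is the same generality as in~\cite[Sec.~5]{JM22}, where
  it is also shown that separability cannot be dropped.
\end{remark}

\begin{remark}
  The article~\cite{JM22} contains further results, among them a generalisation of
  Kadeishvili's formality criterion, a comparison of $(d+2)$-angulations and a
  classification of strong enhancements. They are not part of
  Theorem~\ref{thm:A}, and we neither use nor reprove them.
\end{remark}

\end{document}
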